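\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calU}{\mathcal U}
\newcommand{\calF}{\mathcal F}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\interior}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Smooth orthogonal projections on a manifold by restriction from Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemannian manifold, Hestenes operator, smooth orthogonal projection, smooth decomposition of identity, straight submanifold}

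\subjclass[2020]{42C40, 46E30, 57R40, 58C35}


\begin{abstract}
We give a short proof of the theorem of Bownik, Dziedziul, and Kamont \cite{BDK} that the identity operator on a Riemannian manifold $M$ splits into smooth orthogonal projections subordinate to a given open cover. We embed $M$ in $\R^n$ so that tensor products of the one-dimensional projections of Coifman, Meyer \cite{CM} and Auscher, Weiss, Wickerhauser \cite{AWW} restrict to it. The same argument gives the decomposition of $L^p(M)$ and $C_0(M)$, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction and main result}

The purpose of this paper is to give a short proof that the identity operator on a Riemannian manifold is a sum of smooth, mutually orthogonal projections, each localized on a member of a prescribed open cover. We show that for a suitable embedding of the manifold in $\R^n$, such projections are obtained by restricting the classical projections on $\R^n$ and conjugating them by a weight.

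On the real line, smooth projections go back to the local trigonometric bases of Coifman and Meyer \cite{CM} and to the work of Auscher, Weiss, and Wickerhauser \cite{AWW}; see also \cite{HW}. Their tensor products decompose $L^2(\R^n)$ along a lattice of cubes, see \cite[Section 3]{BDK3}. The sphere was treated by Bownik and Dziedziul \cite{BD}. The general case is due to Bownik, Dziedziul, and Kamont \cite{BDK}, who applied it to Parseval wavelet frames in \cite{BDK2}. Their proof, the only one known to us, is an induction on the dimension. It slices the manifold along level sets of a Morse function, lifts projections from the level sets to the slices, and uses a separate cancellation argument near the critical points. To state the result we recall the class of operators, named after Hestenes, that is used in \cite{BD, BDK}.

Throughout, $M$ is a smooth connected Riemannian manifold of dimension $d$ without boundary, and $\nu$ is its Riemannian measure. Functions are real-valued. We write $L^p(M)=L^p(M,\nu)$ for $1\le p<\infty$. When $p=\infty$, the symbol $L^p(M)$ stands for the space $C_0(M)$ of continuous functions vanishing at infinity, with the supremum norm.

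\begin{definition}\label{H}
Given a diffeomorphism $\Phi:V\to V'$ between open subsets of $M$ and a function $\vp\in C^\infty_c(M)$ with $\supp\vp\subset V$, the {\it simple $H$-operator} $H_{\vp,\Phi,V}$ sends a function $f$ to the function equal to $\vp\cdot(f\circ\Phi)$ on $V$ and to $0$ elsewhere. An {\it $H$-operator} is a finite sum of simple ones. It is {\it localized} on an open set $U$ if the summands can be chosen with $V\cup V'\subset U$.
\end{definition}

The following theorem contains the main theorem of \cite{BDK}, which is the case $p=2$, together with its extension to all $p$, see \cite[Theorems 1.1 and 6.2]{BDK}.

\begin{theorem}\label{Main}
Let $\calU$ be a cover of $M$ by open precompact sets and let $1\le p\le\infty$. Then there exist $H$-operators $P_U$ and compact, possibly empty, sets $K_U\subset U$, $U\in\calU$, such that:
\begin{enumerate}[(i)]
\item every point of $M$ has a neighborhood that meets at most $2^d$ of the sets $K_U$,
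\item $P_U$ is localized on $U$; moreover, $\supp P_Uf\subset K_U$ for all $f$, and $P_Uf=0$ whenever $f$ vanishes on $K_U$,
\item $P_U$ extends uniquely from $C_c(M)$ to a bounded projection on $L^p(M)$, which is orthogonal if $p=2$,
\item $P_U P_{U'}=0$ for $U\ne U'$, and $\sum_{U\in\calU}P_U=\mathbf I$ unconditionally in the strong operator topology of $L^p(M)$,
\item with $C=2^{d|1-2/p|}\le 2^d$ we have
\begin{equation}\label{unc}
\frac1C\|f\|_p\le\bigg(\sum_{U\in\calU}\|P_Uf\|_p^p\bigg)^{1/p}\le C\|f\|_p
\qquad\text{for all }f\in L^p(M);
\end{equation}
if $p=\infty$, the middle term means $\sup_U\|P_Uf\|_\infty$, and $(\|P_Uf\|_\infty)_{U\in\calU}\in c_0(\calU)$.
\end{enumerate}
If $\calU$ has a locally finite subcover, we can also arrange that
\begin{enumerate}[(i)]
\setcounter{enumi}{5}
\item each compact subset of $M$ meets only finitely many $U\in\calU$ with $P_U\ne0$.
\end{enumerate}
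\end{theorem}

\begin{remark}\label{lf}
In \cite{BDK} property (vi) is stated with no assumption on $\calU$, but the assumption cannot be dropped. Indeed, if (ii), (iv), and (vi) hold, then the sets $U$ with $P_U\ne0$ form a locally finite subcover, and the cover of $\R$ by the intervals $(-j,j)$, $j\ge1$, has none. Thus we obtain (vi) whenever it is possible. For an arbitrary cover the correct form of local finiteness is (i), which also appears in \cite[Theorem 6.2]{BDK}, with a bound depending only on $d$.
\end{remark}

The projections on $\R^n$ are built from multiplications and from reflections in the hyperplanes $\{x_i=m\}$, $m\in\Z$, each reflection being used only in a thin slab around its hyperplane. Hence they restrict to any submanifold that crosses all these slabs as a perpendicular cylinder. We call such a submanifold {\it straight}. An arbitrary closed submanifold becomes straight when we pull it back by a staircase function in each coordinate, and this does not change its diffeomorphism type.

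The geometric devices involved are familiar in topology. Cutting an embedded manifold by a cubical grid in general position is the starting point of Whitney's method of triangulation \cite[Chapter IV]{Wh}. Stretching a submanifold so that it becomes cylindrical near a regular level of a coordinate is a standard step in the study of cobordism categories, see \cite{GRW, RW}. Compatible collars of intersecting boundary hypersurfaces are constructed by another method in \cite[Section 1]{AM}. On the analytic side, the operators on $\R^n$ and their grouping by cubes are as in \cite[Section 3]{BDK3}, and the conjugation by a weight is as in \cite{BDK}. Our contribution is to combine these devices so that the theorem on $M$ follows from the one on $\R$. No result of \cite{BDK} is used.

In Section \ref{S2} we embed $M$ as a straight submanifold on which the lattice cubes refine the cover $\calU$. In Section \ref{S3} we restrict the Euclidean projections to a straight submanifold. In Section \ref{S4} we deduce Theorem \ref{Main} by comparing $\ell^p$ and $\ell^2$ norms on sets of at most $2^d$ points.

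\section{Straight embeddings}\label{S2}

In this section we construct the required embedding of $M$. Submanifolds are smooth, embedded, and without boundary, and {\it closed} means closed as a subset of $\R^n$. We rely on three textbook facts \cite[Theorems 6.10, 6.15, and 6.30]{Lee}: the critical values of a smooth function form a null set (Sard); every smooth $d$-manifold embeds in $\R^{2d+1}$ (Whitney); and the preimage of a submanifold under a smooth map transverse to it is a submanifold.

\begin{definition}
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. An {\it $i$-segment} is a set
\[
\{x+te_i: |t|\le 1/4\},\qquad\text{where }x\in\R^n\text{ and }x_i\in\Z.
\]
A subset of $\R^n$ is {\it $i$-straight} if it contains every $i$-segment that it meets. It is {\it straight} if it is $i$-straight for all $i=1,\ldots,n$.
\end{definition}

For example, the boundary of the square $[-1/2,1/2]^2$ with slightly rounded corners is a straight submanifold of $\R^2$. The key lemma straightens one direction at a time.

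\begin{lemma}\label{str}
Let $X\subset\R^n$ be a closed submanifold and let $1\le i\le n$. Then there exist a closed $i$-straight submanifold $Y\subset\R^n$ and a diffeomorphism $\Lambda:Y\to X$ such that $|\Lambda(y)-y|\le4$ for all $y\in Y$. Moreover, if $X$ is $j$-straight for some $j\ne i$, then so is $Y$.
\end{lemma}

\begin{proof}
Let $\omega\ge0$ be a smooth $1$-periodic function with mean $1$ whose zero set is $\Z+[-1/4,1/4]$. The staircase function $\rho(t)=\int_0^t\omega$ is nondecreasing and equals $m$ on $[m-1/4,m+1/4]$ for each $m\in\Z$. In particular, $|\rho(t)-t|\le1$ for all $t$, and $\rho'(t)=0$ implies $\rho(t)\in\Z$.

Let $u:X\to\R$ be the $i$th coordinate function. By Sard's theorem there is $a\in[0,1]$ such that $a+\Z$ contains no critical value of $u$. Hence, for $x\in X$ and $t\in\R$,
\begin{equation}\label{reg}
u(x)=a+\rho(t)\quad\text{and}\quad\rho'(t)=0\quad\implies\quad\grad u(x)\ne0,
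\end{equation}
where the gradient is taken in the metric that $X$ inherits from $\R^n$. Define
\[
r(y)=(y_1,\ldots,y_{i-1},\,a+\rho(y_i),\,y_{i+1},\ldots,y_n),\qquad Y=r^{-1}(X).
\]
The range of the differential of $r$ at $y$ is $\R^n$ if $\rho'(y_i)\neq0$, and $e_i^\perp$ otherwise. By \eqref{reg}, $r$ is transverse to $X$, so $Y$ is a closed submanifold. Since $r$ is constant on each $i$-segment, $Y$ is $i$-straight. For $j\ne i$, the map $r$ sends $j$-segments onto $j$-segments, so $Y$ is $j$-straight whenever $X$ is.

Since $|\grad u|\le1$ and $X$ is closed, the flow $\phi_t$ of $\grad u$ on $X$ exists for all $t\in\R$, and $|\phi_t(x)-x|\le|t|$. Define a smooth map $\Lambda:Y\to X$ by
\[
\Lambda(y)=\phi_{\arctan y_i}(r(y)).
\]
Then $|\Lambda(y)-y|\le\pi/2+|r(y)-y|\le\pi/2+2\le4$.

It remains to invert $\Lambda$. Fix $x\in X$. A point $y\in\R^n$ lies in $Y$ and satisfies $\Lambda(y)=x$ if and only if $r(y)=\phi_{-\arctan y_i}(x)$. In the coordinates $j\ne i$, this equation expresses $y_j$ as a smooth function of $x$ and $y_i$. In the $i$th coordinate it reads $G(x,y_i)=0$, where
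\[
G(x,t)=a+\rho(t)-u(\phi_{-\arctan t}(x)).
\]
The function $G(x,t)-t$ is bounded in $t$, so $G(x,\cdot)$ has a zero. Moreover,
\[
\frac{\partial G}{\partial t}(x,t)=\rho'(t)+\frac{|\grad u(\phi_{-\arctan t}(x))|^2}{1+t^2}\ge0,
\]
and by \eqref{reg} the inequality is strict whenever $G(x,t)=0$. Thus the zero is unique, and it depends smoothly on $x$ by the implicit function theorem. Hence $\Lambda$ is a bijection with a smooth inverse.
\end{proof}

The next lemma enlarges $M$ so much that a bounded displacement is harmless. For compact $M$ a dilation would suffice. In general, we let the dilation factor vary.

\begin{lemma}\label{big}
Let $\calU$ be a cover of $M$ by open precompact sets, let $D>0$, and let $n=2d+2$. Then there exists an embedding $F:M\to\R^n$ with closed image such that for every set $A\subset\R^n$ of diameter at most $D$, the preimage $F^{-1}(A)$ lies in a member of $\calU$.
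\end{lemma}

\begin{proof}
By Whitney's theorem and stereographic projection, we may regard $M$ as a submanifold of the unit sphere $\Sp^{n-1}\subset\R^n$. Call a number $c>0$ admissible at $x\in M$ if the set $\{y\in M:|y-x|\le2D/c\}$ lies in a member of $\calU$. The numbers admissible at $x$ form a half-line, and each point of $M$ has a neighborhood throughout which a single number is admissible. Gluing these numbers by a partition of unity, we get a smooth function $\lambda:M\to(0,\infty)$ such that $\lambda(x)$ is admissible at $x$ for every $x\in M$.

Let $F(x)=\lambda(x)x$. Since $F(x)/|F(x)|=x$, the map $F$ is an injective immersion. If $A$ has diameter at most $D$ and $x,y\in F^{-1}(A)$, then
\[
\lambda(x)|x-y|\le|F(x)-F(y)|+|\lambda(y)-\lambda(x)|\le2|F(x)-F(y)|\le2D.
\]
Fixing $x$ and varying $y$, we see that $F^{-1}(A)$ lies in a member of $\calU$. In particular, $F^{-1}(A)$ is precompact. Every bounded subset of $\R^n$ is a finite union of such sets $A$, so $F$ is proper. Therefore $F$ is an embedding with closed image.
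\end{proof}

We now combine the two lemmas. For $k\in\Z^n$, consider the enlarged lattice cube
\[
B_k=\prod_{i=1}^n\,[k_i-1/4,\,k_i+5/4].
\]

\begin{theorem}\label{emb}
Let $\calU$ be a cover of $M$ by open precompact sets and let $n=2d+2$. Then there exist a closed straight submanifold $N\subset\R^n$ and a diffeomorphism $\Psi:N\to M$ such that each set $\Psi(N\cap B_k)$, $k\in\Z^n$, lies in a member of $\calU$.
\end{theorem}

\begin{proof}
Take $F$ from Lemma \ref{big} with $D=10n$. Starting from $F(M)$, apply Lemma \ref{str} successively for $i=1,\ldots,n$. This yields a closed straight submanifold $N$ and a diffeomorphism $\Lambda:N\to F(M)$ that moves points by at most $4n$. The diameter of $\Lambda(N\cap B_k)$ is at most $\frac32\sqrt n+8n\le D$, so we can take $\Psi=F^{-1}\circ\Lambda$.
\end{proof}

\section{Smooth projections on a straight submanifold}\label{S3}

In this section we describe the Euclidean projections as families of small matrices and restrict them to a straight submanifold. All operators are defined pointwise and act on arbitrary functions.

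\subsection{Projections on $\R$ and $\R^n$}
Fix a smooth function $s:\R\to[0,1]$ such that $s(t)=0$ for $t\le-1/8$ and $s^2(t)+s^2(-t)=1$ for all $t$. For instance, take $s=\sin\theta$, where $\theta$ is smooth and nondecreasing, vanishes for $t\le-1/8$, and satisfies $\theta(t)+\theta(-t)=\pi/2$. Following \cite{AWW}, for $m\in\Z$ define
\[
E_mf(t)=s^2(t-m)f(t)+s(t-m)s(m-t)f(2m-t),\qquad q_m=E_m-E_{m+1}.
\]
Explicitly,
\begin{equation}\label{q}
q_mf(t)=\alpha(t-m)f(t)+\beta(t-m)f(2m-t)-\beta(t-m-1)f(2m+2-t),
\end{equation}
where $\alpha(t)=s^2(t)-s^2(t-1)$ is supported in $[-1/8,9/8]$ and $\beta(t)=s(t)s(-t)$ is supported in $[-1/8,1/8]$. For $k\in\Z^n$, let
\[
Q_k=q_{k_1}\otimes\cdots\otimes q_{k_n}
\]
be the operator on functions on $\R^n$ that applies $q_{k_i}$ in the $i$th variable for each $i$.

Let $\sigma:\R\to\R$ be the involution that reflects each interval $[m-1/4,m+1/4]$, $m\in\Z$, about its midpoint and fixes all other points. Let $\sigma_i:\R^n\to\R^n$ apply $\sigma$ to the $i$th coordinate. The maps $\sigma_1,\ldots,\sigma_n$ generate a group $\Gamma\cong(\Z/2\Z)^n$ of Borel bijections of $\R^n$, with {\it orbits}
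\[
O(x)=\{x_1,\sigma(x_1)\}\times\cdots\times\{x_n,\sigma(x_n)\},\qquad x\in\R^n.
\]

\begin{lemma}\label{orb}
Let $O$ be an orbit. The values of $Q_kf$ on $O$ depend only on the values of $f$ on $O$. The resulting operators $Q_k$, $k\in\Z^n$, on $\ell^2(O)$ are mutually orthogonal self-adjoint projections whose sum is the identity.
\end{lemma}

\begin{proof}
Since $\ell^2(O(x))=\bigotimes_{i}\ell^2(\{x_i,\sigma(x_i)\})$, it suffices to treat $n=1$. If $O=\{l+t,l-t\}$ with $l\in\Z$ and $0<t\le1/4$, then $E_l$ acts on $\ell^2(O)$ as the orthogonal projection onto the span of the unit vector $(s(t),s(-t))$. If $O=\{t\}$, let $l=\lfloor t\rfloor$; then $E_l$ acts as the identity. In both cases $E_m$ acts as $\mathbf I$ for $m<l$ and as $0$ for $m>l$. Hence, on $\ell^2(O)$ we have $q_{l-1}=\mathbf I-E_l$, $q_l=E_l$, and $q_m=0$ for all other $m$.
\end{proof}

\subsection{Restriction to a submanifold}
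A straight set $N$ is invariant under each $\sigma_i$, so it is a union of orbits. By Lemma \ref{orb}, the operators $Q_k$ therefore act on functions defined only on $N$.

\begin{lemma}\label{res}
Let $N\subset\R^n$ be a closed straight submanifold of dimension $d$, and let $\mu$ be its surface measure. Then:
\begin{enumerate}[(i)]
\item for each $x\in N$, the orbit $O(x)$ has at most $2^d$ points, and $x$ lies in at most $2^d$ of the cubes $B_k$,
\item for every Borel function $h\ge0$ on $N$,
\begin{equation}\label{ave}
\int_Nh\,d\mu=\int_N\frac1{\#O(x)}\sum_{y\in O(x)}h(y)\,d\mu(x),
\end{equation}
\item each $Q_k$ is an $H$-operator on $N$ localized on $N\cap\interior B_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_i$ is within $1/4$ of an integer, then $N$ contains an $i$-segment through $x$, and hence $e_i$ is tangent to $N$ at $x$. Thus there are at most $d$ such indices $i$. For each of them, $x_i$ lies in two intervals $[m-1/4,m+5/4]$, $m\in\Z$. For every other index, $x_i$ lies in one such interval and $\sigma(x_i)=x_i$. This proves (i).

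The map $\sigma_i$ sends each set $N\cap\{|x_i-m|\le1/4\}$, $m\in\Z$, onto itself by a Euclidean isometry, and it fixes the rest of $N$. Hence $\Gamma$ preserves $\mu$. The integrand on the right of \eqref{ave} equals $2^{-n}\sum_{\gamma\in\Gamma}h(\gamma x)$, which proves (ii).

By \eqref{q}, $Q_kf$ is a sum of $3^n$ terms $\vp\cdot(f\circ\Phi)$. In each term, $\vp$ is smooth and compactly supported in an open box $W=I_1\times\cdots\times I_n\subset B_k$, and for each $i$ one of the following holds:
\begin{itemize}
\item $I_i=(k_i-1/4,k_i+5/4)$ and $\Phi$ leaves the $i$th coordinate unchanged,
\item $I_i=(m-1/4,m+1/4)$ with $m\in\{k_i,k_i+1\}$, and $\Phi$ replaces $x_i$ by $2m-x_i$.
\end{itemize}
Since $N$ is straight, $\Phi$ restricts to a diffeomorphism of $V=N\cap W$ onto itself. Since $N$ is closed, $\vp|_N$ has compact support in $V$. This proves (iii).
\end{proof}

\section{Smooth decomposition of identity in $L^p(M)$}\label{S4}

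In this section we complete the proof of the main result. What remains is to group the operators $Q_k$ according to the cover and to pass from the surface measure to $\nu$.

\begin{proof}[Proof of Theorem \ref{Main}]
We identify $M$ with the straight submanifold $N$ by means of the diffeomorphism in Theorem \ref{emb}. Both $\nu$ and the surface measure $\mu$ come from smooth Riemannian metrics on $N$, so $d\nu=w\,d\mu$ for a smooth function $w>0$.

If $N\cap B_k=\emptyset$, then $Q_k=0$ on $N$. For every other $k$, choose a set $U(k)\in\calU$ containing $N\cap B_k$. Each $U\in\calU$ is precompact, hence bounded in $\R^n$, so it is chosen for only finitely many $k$. Define
\begin{equation}\label{def}
K_U=\bigcup_{k:\,U(k)=U}N\cap B_k,\qquad
T_U=\sum_{k:\,U(k)=U}Q_k,\qquad
P_Uf=w^{-1/p}\,T_U(w^{1/p}f),
\end{equation}
where $w^{\pm1/p}=1$ if $p=\infty$.

The cubes $B_k$ form a locally finite family of closed sets. Hence each $x\in N$ has a neighborhood that meets only the cubes containing $x$, and (i) follows from Lemma \ref{res}(i). Conjugating $H_{\vp,\Phi,V}$ by $w^{1/p}$ merely multiplies $\vp$ by the smooth function $((w\circ\Phi)/w)^{1/p}$ on $V$. By Lemma \ref{res}(iii), $P_U$ is therefore a finite sum of simple $H$-operators with $V\cup V'\subset K_U\subset U$. This proves (ii).

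By Lemma \ref{orb}, on each orbit $O\subset N$ the operators $T_U$ act as mutually orthogonal self-adjoint projections whose sum is the identity. Consequently, for every function $f$ on $N$ we have the pointwise identities
\begin{equation}\label{alg}
P_UP_Uf=P_Uf,\qquad P_UP_{U'}f=0\quad(U\ne U'),\qquad\sum_{U\in\calU}P_Uf=f.
\end{equation}

Next we prove \eqref{unc}. Let $f\in L^p(M)$ be a Borel function and put $g=w^{1/p}f$. Fix an orbit $O\subset N$. Since $\dim\ell^2(O)\le2^d$, at most $2^d$ of the projections $T_U$ are nonzero on $\ell^2(O)$. Hence the two vectors
\[
\xi=(g(y))_{y\in O},\qquad\eta=(T_Ug(y))_{y\in O,\,U\in\calU}
\]
have at most $4^d$ nonzero entries each, and $\|\xi\|_2=\|\eta\|_2$. For a nonzero vector with at most $4^d$ nonzero entries, the ratio of the $\ell^p$ norm to the $\ell^2$ norm lies between $1$ and $(4^d)^{1/p-1/2}$. Since $(4^d)^{|1/p-1/2|}=C$, we get
\[
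\frac1C\|\xi\|_p\le\|\eta\|_p\le C\|\xi\|_p.
\]
For $p=\infty$, taking the supremum over all orbits gives \eqref{unc}. For $p<\infty$, raise these inequalities to the power $p$, divide by $\#O$, and integrate using \eqref{ave}. The result is
\[
C^{-p}\int_N|g|^p\,d\mu\le\sum_{U\in\calU}\int_N|T_Ug|^p\,d\mu\le C^p\int_N|g|^p\,d\mu.
\]
This is \eqref{unc}, because $|g|^p\,d\mu=|f|^p\,d\nu$ and $|T_Ug|^p\,d\mu=|P_Uf|^p\,d\nu$.

By \eqref{unc} and \eqref{alg}, each $P_U$ is a bounded projection on $L^p(M)$. It is determined by its restriction to the dense subspace $C_c(M)$. If $p=2$, then $C=1$, and a projection of norm at most $1$ on a Hilbert space is orthogonal. This proves (iii).

For a finite set $\calF\subset\calU$, let $S_\calF=\sum_{U\in\calF}P_U$. Since $P_US_\calF$ equals $P_U$ or $0$, applying \eqref{unc} twice gives $\|S_\calF\|\le C^2$. If $f\in C_c(M)$, then $\supp f$ meets only finitely many sets $K_U$, so $S_\calF f=f$ for all sufficiently large $\calF$ by (ii) and \eqref{alg}. By density, $\sum_UP_Uf$ converges unconditionally to $f$ for every $f\in L^p(M)$. In particular, $(\|P_Uf\|_p)_{U\in\calU}\in c_0(\calU)$. This completes the proof of (iv) and (v).

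Finally, if $\calU$ has a locally finite subcover, we apply the construction to that subcover and put $P_U=0$ and $K_U=\emptyset$ for the remaining sets $U$. Then (vi) holds.
\end{proof}

\begin{remark}
The construction also recovers \cite[Theorem 6.1]{BDK}, which asks for a decomposition subordinate to a fine cover of bounded multiplicity. Suppose that compact sets $L_j\subset\interior L_{j+1}$ exhaust $M$ and that numbers $\ve_j>0$ are given. Let $\calU$ consist of all open sets that, for some $j$, lie in $L_j$ and have geodesic diameter less than $\min(\ve_1,\ldots,\ve_j)$. With $N$ as in Theorem \ref{emb}, the nonempty sets $N\cap\interior B_k$ form a countable open precompact cover that refines $\calU$. Any member of this cover that misses $L_i$ has geodesic diameter less than $\ve_i$, and every point has a neighborhood that meets at most $2^d$ members. It suffices to apply Theorem \ref{Main} to this cover.
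\end{remark}

\end{document}
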